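\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Mult}{\operatorname{Mult}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ball}{\mathbb{B}_d}
\newcommand{\sph}{\partial\mathbb{B}_d}
\newcommand{\cball}{\overline{\mathbb{B}_d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof that sets of capacity zero are totally null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalmoukis and Hartz proved that a compact subset of the unit sphere of $\mathbb C^d$ is totally null for the multipliers of a Dirichlet type space exactly when it has capacity zero. We give a short and elementary proof, in which a Henkin measure is tested against exponentials of its own holomorphic potential. No equilibrium measure, maximum principle, multiplier criterion or factorization theorem is needed. Similar reasoning gives their description of totally null sets in complete Pick spaces.
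\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Compact subsets of the unit circle of length zero can be recognized in two ways. By results of Fatou, they are the compact sets on which some function in the Hardy space $H^2$ has infinite radial limits. By the F.~and M.~Riesz theorem, they are also the compact sets that are null for every measure annihilating the analytic polynomials. For the Dirichlet space, the first description leads to logarithmic capacity. The second leads to the following notion, which was introduced for the Drury--Arveson space by Clou\^atre and Davidson \cite{CD16} and studied more generally in \cite{BHM18,DH23}.

Let $\cH$ be a reproducing kernel Hilbert space on the unit ball $\ball\subset\mathbb C^d$ whose multiplier algebra $\Mult(\cH)$ contains the polynomials. A complex Borel measure $\nu$ on $\sph$ is \emph{$\Mult(\cH)$-Henkin} if $\int p_n\,d\nu\to0$ for every sequence of polynomials $p_n$ that is bounded in multiplier norm and tends to zero at each point of $\ball$. A Borel set $E\subset\sph$ is \emph{$\Mult(\cH)$-totally null} if $|\nu|(E)=0$ for all such $\nu$. Neither notion changes if $\cH$ is given an equivalent norm.

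Davidson and Hartz \cite{DH23} observed that compact totally null sets for the Dirichlet space have logarithmic capacity zero, and asked about the converse. Chalmoukis and Hartz \cite{CH22} proved the converse, for a whole scale of spaces on the ball. The purpose of this note is to give a simpler proof of their theorem.

\subsection{Main results}
Let $\sigma$ be normalized surface measure on $\sph$. The Hardy--Sobolev space $\cH_s$ consists of the holomorphic functions on $\ball$ whose homogeneous expansion $f=\sum_n f_n$ satisfies
\[
\|f\|_s^2=\sum_{n=0}^\infty (n+1)^{2s}\|f_n\|_{L^2(\sigma)}^2<\infty .
\]
The Dirichlet space is the case $d=1$, $s=\frac12$. We write $C_{s,2}$ for the non-isotropic Bessel capacity of Ahern and Cohn \cite{AC89}, whose definition is recalled in Section~\ref{sec:prelim}.

\begin{thm}[Chalmoukis--Hartz]\label{thm:main}
Let $d\ge1$ and $\frac{d-1}{2}<s\le\frac d2$. For a compact set $E\subset\sph$, being $\Mult(\cH_s)$-totally null is equivalent to $C_{s,2}(E)=0$.
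\end{thm}

The difficulty is to show that sets of capacity zero are totally null, and \cite{CH22} does this in two ways. The first proof takes the equilibrium potentials of shrinking neighborhoods of $E$. It bounds them uniformly by a maximum principle from \cite{AC89}, and then bounds their multiplier norms by the theorem on Sarason functions in \cite{AHMR18}. The second proof combines the work on exceptional sets in \cite{AC89,CV95} with the factorization theorem of \cite{AHMR18}. Both use that Henkin measures form a band \cite{BHM18}. The later paper \cite{CH24} develops a capacity for which the equivalence holds in every regular unitarily invariant complete Pick space. Its proof relies on \cite[Theorem~4.1]{CH22}, and hence again on factorization.

Our proof uses none of these tools. Put $a=d-2s\in[0,1)$ and, for $0\le x\le 2$,
\[
g(x)=x^{-a}\quad\text{if }a>0,\qquad g(x)=\log(e/x)\quad\text{if }a=0,
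\]
with $g(0)=\infty$. The potential and the energy of a finite positive measure $\mu$ on $\sph$ are
\[
U^\mu(z)=\int g(|1-\ip zw|)\,d\mu(w)\quad(z\in\sph),\qquad \cE(\mu)=\int U^\mu\,d\mu .
\]
The argument rests on two observations.
\begin{enumerate}
\item If $\mu$ lives on a set of capacity zero, then $U^\mu=\infty$ $\mu$-almost everywhere. So the measure under consideration already supplies a potential that is large wherever it needs to be.
\item If $F$ is the holomorphic potential of any positive measure, then $e^{-F}$ is a contractive multiplier, for a suitable equivalent norm on $\cH_s$. So the size of $F$ does not have to be controlled.
\end{enumerate}

Both observations have precedents. The first is a classical truncation argument of potential theory. For the Drury--Arveson kernel, the positivity behind the second appears in work of M\textsuperscript{c}Carthy and Putinar \cite[Section~7]{MP05}, and related positivity underlies \cite{AHMR18}. Testing a measure against approximate peak functions is a familiar way to prove the F.~and M.~Riesz theorem; see for example \cite{Oks71}. The use of holomorphic potentials in the present problem comes from \cite{AC89,CH22}. What we believe to be new is the combination of (1) and (2), carried out in Section~\ref{sec:direct}.

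Observation (2) also yields an elementary proof of the other main result of \cite{CH22}. A compact set $E\subset\sph$ is an \emph{unboundedness set} for $\cH$ if some $f\in\cH$ satisfies $|f(r\zeta)|\to\infty$ as $r\nearrow1$ for every $\zeta\in E$.

\begin{thm}[Chalmoukis--Hartz]\label{thm:pick}
In a regular unitarily invariant complete Pick space $\cH$ on $\ball$, the compact $\Mult(\cH)$-totally null sets are precisely the unboundedness sets.
\end{thm}

We prove this in Section~\ref{sec:pick}, which is not needed for Theorem~\ref{thm:main}.

\subsection{Applications}
In \cite{CH22}, Theorem~\ref{thm:main} is combined with \cite{DH23} to obtain results on peak interpolation and cyclic functions. We record a different consequence, which comes from the proof. It is an explicit form, for the spaces $\cH_s$, of the description of Henkin measures through finite energy in \cite{CH24}.

\begin{cor}
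Let $\frac{d-1}{2}<s\le\frac d2$. A finite positive measure $\mu$ on $\sph$ is $\Mult(\cH_s)$-Henkin if and only if $U^\mu<\infty$ $\mu$-almost everywhere.
\end{cor}

\begin{proof}
Necessity is Proposition~\ref{prop:key} with $\nu=\mu$. Conversely, the restrictions of $\mu$ to the sets $\{U^\mu\le N\}$ have finite energy, so they are Henkin by Lemma~\ref{lem:easy}. If $U^\mu<\infty$ $\mu$-almost everywhere, they converge to $\mu$ in total variation, and this convergence preserves the Henkin property.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

All measures are finite Borel measures on $\sph$. In the symbols $\lesssim$ and $\approx$, the constants depend only on $d$ and $s$.

\subsection{Unitarily invariant complete Pick spaces}
Suppose that the kernel of $\cH$ is $K(z,w)=k(\ip zw)$, where $k(\tau)=\sum_n a_n\tau^n$ converges in the unit disc, $a_0=1$ and $a_n>0$ for all $n$. We call $\cH$ a \emph{unitarily invariant complete Pick space} if
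\begin{equation}\label{eq:pick}
1-\frac1{k(\tau)}=\sum_{n=1}^\infty b_n\tau^n\qquad\text{with all }b_n\ge0 .
\end{equation}
This agrees with the definition by interpolation; cf.\ \cite[Theorem~7.33]{AM02}. Comparing coefficients gives $b_1=a_1$ and $b_n\le a_n$, so \eqref{eq:pick} holds throughout the disc. The space is \emph{regular} if $a_n/a_{n+1}\to1$, a condition that we shall not use.

We need only the basic theory of reproducing kernels \cite{AM02}. A function $h$ lies in the closed unit ball of $\cH$ if and only if $K(z,w)-h(z)\overline{h(w)}$ is positive semi-definite. It is a multiplier of norm at most $1$ if and only if $K(z,w)(1-h(z)\overline{h(w)})$ is positive semi-definite. The multiplier norm dominates both the supremum norm and the norm of $\cH$.

The polynomials are multipliers, as the proof of Lemma~\ref{lem:exp} will show. Their closure $A(\cH)$ in multiplier norm is a Banach algebra of continuous functions on $\cball$. By approximation, the polynomials in the definition of a Henkin measure may be replaced by elements of $A(\cH)$.

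For $\frac{d-1}{2}<s\le\frac d2$ and $a=d-2s$, let $\cD_a$ be the space with kernel $k_a(\ip zw)$, where
\[
k_a(\tau)=(1-\tau)^{-a}\quad(0<a<1),\qquad k_0(\tau)=\frac1\tau\log\frac1{1-\tau}.
\]
The following facts are standard.

\begin{lem}\label{lem:kernel}
The space $\cD_a$ is a unitarily invariant complete Pick space, and it equals $\cH_s$ with an equivalent norm. Moreover,
\begin{align}
\Re k_a(\tau)\approx|k_a(\tau)|&\approx g(|1-\tau|)&&(|\tau|<1),\label{eq:size}\\
|k_a(r\tau)|&\lesssim g(|1-\tau|)&&(|\tau|\le1,\ 0\le r<1).\label{eq:dom}
\end{align}
\end{lem}

\begin{proof}
For $0<x<1$, the Taylor coefficients of $1-(1-\tau)^x$ are non-negative. Together with $1/k_0(\tau)=\int_0^1(1-\tau)^x\,dx$, this gives \eqref{eq:pick}. The Szeg\H{o} kernel is $\sum_n\binom{n+d-1}{n}\ip zw^n$, and the coefficients of $k_a$ satisfy $a_n\approx(n+1)^{a-1}$. Hence, for a homogeneous polynomial $p$ of degree $n$,
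\[
\|p\|_{\cD_a}^2=a_n^{-1}\tbinom{n+d-1}{n}\|p\|_{L^2(\sigma)}^2\approx(n+1)^{2s}\|p\|_{L^2(\sigma)}^2 .
\]

For $a>0$, \eqref{eq:size} holds because $|\arg k_a|\le a\pi/2<\pi/2$. For $a=0$, it holds because $k_0(\tau)-g(|1-\tau|)$ is bounded, while $g\ge\log(e/2)>0$ and $\Re k_0(\tau)=\int_0^1\Re(1-x\tau)^{-1}dx\ge\frac12$. Finally, \eqref{eq:dom} follows from \eqref{eq:size}, since $|1-\tau|\le2|1-r\tau|$ and $g(x/2)\lesssim g(x)$.
\end{proof}

\subsection{Capacity}
For a positive measure $\mu$, let $\cI_s\mu(z)=\int|1-\ip zw|^{s-d}\,d\mu(w)$. The capacity of a compact set $E\subset\sph$ is
\[
C_{s,2}(E)=\inf\{\|h\|_{L^2(\sigma)}^2: h\ge0,\ \cI_s(h\,d\sigma)\ge1\text{ on }E\}.
\]
The textbook dual formula \cite[Theorem~2.5.1]{AH96} states that $C_{s,2}(E)^{1/2}$ is the supremum of $\mu(E)$ over the positive measures $\mu$ on $E$ with $\|\cI_s\mu\|_{L^2(\sigma)}\le1$.

The next lemma is known; see \cite[Section~2.2]{CH22} and the references there. We include a proof. As in \cite{CH22}, it splits the sphere according to the nearer singularity, but it obtains both bounds at once.

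\begin{lem}\label{lem:energy}
We have $\|\cI_s\mu\|_{L^2(\sigma)}^2\approx\cE(\mu)$ for all positive measures $\mu$. Consequently, $C_{s,2}(E)>0$ if and only if $E$ carries a non-zero positive measure of finite energy.
\end{lem}

\begin{proof}
Fix $z,w\in\sph$. Put $\delta=|1-\ip zw|$, $u(\zeta)=|1-\ip z\zeta|$ and $v(\zeta)=|1-\ip w\zeta|$. By Tonelli's theorem, it is enough to prove that
\[
J:=\int(uv)^{s-d}\,d\sigma\approx g(\delta).
\]
We use two facts from \cite[Propositions~5.1.2 and~5.1.4]{Rudin}: $|1-\ip{\cdot}{\cdot}|^{1/2}$ is a metric on $\sph$, and $\sigma(\{u\le x\})\approx x^d$ for $0<x\le2$.

By the first fact, $v\le2(u+\delta)$ everywhere, and $u+\delta\le5v$ on $\{u\le v\}$. The set $\{u\le v\}$ contributes at least half of $J$, by the symmetry between $z$ and $w$. Thus $J\approx\int(u(u+\delta))^{s-d}\,d\sigma$. This integrand is a decreasing function of $u$, so the second fact and the layer cake formula give
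\[
J\approx\int_0^2x^{s-1}(x+\delta)^{s-d}\,dx\approx\delta^{-a}+\int_\delta^2x^{-a-1}\,dx\approx g(\delta)
\]
when $\delta>0$. When $\delta=0$, the first integral diverges, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:direct}

Let $\cH$ be a unitarily invariant complete Pick space, and write $K_w=K(\cdot,w)$. For a real measure $\mu$ and $0\le r<1$, define the dilated holomorphic potential
\[
F_{\mu,r}=\int K_{r\zeta}\,d\mu(\zeta)\in\cH .
\]
The reproducing property gives, for $h\in\cH$,
\begin{equation}\label{eq:repr}
\ip h{F_{\mu,r}}=\int h(r\zeta)\,d\mu(\zeta),\qquad
\|F_{\mu,r}\|^2=\iint\Re K(rz,rw)\,d\mu(z)\,d\mu(w).
\end{equation}
The easy half of the theorem comes from the following lemma, whose idea is that of \cite{DH23,CH22}.

\begin{lem}\label{lem:easy}
If $\mu$ is a positive measure with $\sup_r\|F_{\mu,r}\|<\infty$, then $\mu$ is $\Mult(\cH)$-Henkin. For $\cH=\cD_a$, this applies whenever $\cE(\mu)<\infty$.
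\end{lem}

\begin{proof}
Letting $r\nearrow1$ in \eqref{eq:repr} shows that $p\mapsto\int p\,d\mu$ is bounded on the polynomials in the norm of $\cH$. A sequence that is bounded in $\Mult(\cH)$ and tends to zero pointwise on $\ball$ tends to zero weakly in $\cH$. Hence $\mu$ is Henkin. In $\cD_a$, \eqref{eq:dom} and \eqref{eq:repr} give $\|F_{\mu,r}\|^2\lesssim\cE(\mu)$.
\end{proof}

For the other half, we need a supply of contractive multipliers.

\begin{lem}\label{lem:exp}
Let $\mu$ be a positive measure, let $0\le r<1$ and put $F=F_{\mu,r}$. Then $e^{-tF}\in A(\cH)$ and $\|e^{-tF}\|_{\Mult(\cH)}\le1$ for all $t\ge0$.
\end{lem}

\begin{proof}
By \eqref{eq:pick}, $B=1-1/K$ is a positive semi-definite kernel. Let $\cB$ be its reproducing kernel Hilbert space. If $\|h\|_{\cB}\le1$, then
\[
K(z,w)\big(1-h(z)\overline{h(w)}\big)=1+K(z,w)\big(B(z,w)-h(z)\overline{h(w)}\big)
\]
is positive semi-definite by the Schur product theorem. So $\cB$ is contractively contained in $\Mult(\cH)$. The monomials $z^\alpha$ with $b_{|\alpha|}>0$, which include the coordinate functions, form an orthogonal basis of $\cB$. Thus all polynomials are multipliers, and $\cB\subset A(\cH)$.

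The function $B_w=B(\cdot,w)\in\cB$ depends continuously on $w\in\ball$, and $\|B_w\|_{\cB}^2=B(w,w)<1$. Therefore $K_w=(1-B_w)^{-1}$ belongs to $A(\cH)$ and depends continuously on $w$ in multiplier norm. For $h\in\cH$ and $f=K_wh$, we have
\[
\Re\ip{K_wh}{h}=\Re\ip{f}{f-B_wf}\ge0 .
\]
Integrating, we find that $F\in A(\cH)$ and $\Re\ip{Fh}{h}\ge0$ for all $h\in\cH$. Hence $e^{-tF}\in A(\cH)$, and
\[
\frac{d}{dt}\|e^{-tF}h\|^2=-2\Re\ip{Fe^{-tF}h}{e^{-tF}h}\le0 .\qedhere
\]
\end{proof}

We now take $\cH=\cD_a$. By Lemma~\ref{lem:kernel}, it has the same Henkin measures as $\cH_s$. Note that $U^\mu$ is lower semicontinuous, and in particular Borel.

\begin{prop}\label{prop:key}
Let $\mu$ be a positive measure and let $S=\{z\in\sph:U^\mu(z)=\infty\}$. Then $\nu(S)=0$ for every complex $\Mult(\cD_a)$-Henkin measure $\nu$.
\end{prop}

\begin{proof}
If $z\in S$, then $\Re F_{\mu,r}(z)\to\infty$ as $r\nearrow1$, by \eqref{eq:size} and Fatou's lemma. If $z\in\cball\setminus S$, then $\sup_r|F_{\mu,r}(z)|<\infty$. Indeed, $|F_{\mu,r}(z)|\lesssim U^\mu(z)$ on the sphere by \eqref{eq:dom}, and $|F_{\mu,r}(z)|\le\mu(\sph)k_a(|z|)$ in the open ball.

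By dominated convergence, we can choose $r_n<1$ so that the function $\psi_n=\exp(-F_{\mu,r_n}/n)$ satisfies
\[
\int_S|\psi_n|\,d|\nu|\le\frac1n .
\]
Lemma~\ref{lem:exp} shows that $1-\psi_n\in A(\cD_a)$ has multiplier norm at most $2$. Moreover, $1-\psi_n\to0$ at every point of $\cball\setminus S$, and in particular on $\ball$. Using first the Henkin property and then dominated convergence on $\sph\setminus S$, we obtain
\[
0=\lim_{n\to\infty}\int(1-\psi_n)\,d\nu=\nu(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $C_{s,2}(E)>0$, then $E$ carries a non-zero positive measure of finite energy by Lemma~\ref{lem:energy}. This measure is Henkin by Lemma~\ref{lem:easy}, so $E$ is not totally null.

Suppose that $C_{s,2}(E)=0$, and let $\nu$ be a Henkin measure. Let $\mu$ be the restriction of $|\nu|$ to $E$, and put $S=\{U^\mu=\infty\}$. Then $S\subset E$, since $E$ is compact. For each $N$, the restriction of $\mu$ to $\{U^\mu\le N\}$ has energy at most $N\mu(E)$, so it vanishes by Lemma~\ref{lem:energy}. Thus $|\nu|(E\setminus S)=0$, and Proposition~\ref{prop:key} gives
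\[
\nu(E)=\nu(S)=0 .
\]
The same argument applies to every compact subset of $E$. By regularity of $\nu$, it follows that $|\nu|(E)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:pick}}\label{sec:pick}

We prove the refined statement \cite[Theorem~4.1]{CH22}. A compact set $E\subset\sph$ is a \emph{weak unboundedness set} for $\cH$ if some $f\in\cH\otimes\ell^2$ satisfies $\|f(r\zeta)\|_{\ell^2}\to\infty$ as $r\nearrow1$ for every $\zeta\in E$. Let $P(E)$ be the weak-$*$ compact set of probability measures on $E$.

Condition (iv) below says that $E$ has capacity zero in the sense of \cite{CH24}, and the equivalences themselves are known from \cite{CH22} and \cite[Theorem~8.1]{CH24}. The minimization argument in the proof is classical. The point here is that Lemma~\ref{lem:exp} gives a direct passage from (iv) to (i).

\begin{thm}
Let $\cH$ be a unitarily invariant complete Pick space on $\ball$. For a non-empty compact set $E\subset\sph$, the following are equivalent.
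\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $E$ is $\Mult(\cH)$-totally null.
\item $E$ is an unboundedness set for $\cH$.
\item $E$ is a weak unboundedness set for $\cH$.
\item $\sup_r\|F_{\mu,r}\|=\infty$ for every $\mu\in P(E)$.
\end{enumerate}
\end{thm}

\begin{proof}
Letting $\tau\nearrow1$ in \eqref{eq:pick} gives $\sum_nb_n\le1$. Hence $\Re(1/k(\tau))\ge b_1(1-\Re\tau)$, and so
\begin{equation}\label{eq:general}
\Re k(\tau)>0,\qquad |k(\tau)|\le\frac1{b_1(1-\Re\tau)}\qquad(|\tau|<1).
\end{equation}
Lemma~\ref{lem:easy} shows that (i) implies (iv), and (ii) clearly implies (iii).

(iii) $\Rightarrow$ (iv). Suppose that $\mu\in P(E)$ and $M=\sup_r\|F_{\mu,r}\|<\infty$. Let $f=(f_j)\in\cH\otimes\ell^2$ and fix $r$. Put $u(\zeta)=(\Re f_j(r\zeta))_j$ and $h=u/\|u\|_{\ell^2}$, with $h=0$ where $u=0$. Since $\Re K>0$ and $|\sum_jh_j(z)h_j(w)|\le1$, \eqref{eq:repr} gives $\sum_j\|F_{h_j\mu,r}\|^2\le M^2$. Therefore
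\[
\int\|u\|_{\ell^2}\,d\mu=\Re\sum_j\ip{f_j}{F_{h_j\mu,r}}\le M\|f\| .
\]
The imaginary parts obey the same bound, so $\int\|f(r\zeta)\|_{\ell^2}\,d\mu(\zeta)\le2M\|f\|$ for all $r$. By Fatou's lemma, (iii) fails.

(iv) $\Rightarrow$ (i) and (ii). The quantity
\[
\|F_{\mu,r}\|^2=\sum_{m=0}^\infty a_mr^{2m}\iint\ip zw^m\,d\mu(z)\,d\mu(w)
\]
is weak-$*$ continuous in $\mu\in P(E)$. It increases with $r$, because the double integrals are non-negative. Given $n\ge1$, condition (iv) and compactness of $P(E)$ therefore provide $r<1$ such that $\|F_{\mu,r}\|>2^n$ for all $\mu\in P(E)$.

Let $F=F_{\mu,r}$ have least norm among these functions. They form a convex set that contains $K_{r\zeta}$ for each $\zeta\in E$. Hence
\[
\Re F(r\zeta)=\Re\ip F{K_{r\zeta}}\ge\|F\|^2\qquad(\zeta\in E).
\]
Define $G_n(z)=F(rz)/\|F\|^2$. Then $\Re G_n\ge1$ on $E$ and $\|G_n\|\le2^{-n}$. Also, $G_n=F_{\lambda,r^2}$ for the positive measure $\lambda=\mu/\|F\|^2$, which lives on $E$ and has mass at most $4^{-n}$. So \eqref{eq:general} shows that $\Re G_n\ge0$ on $\cball$, and that $|G_n(z)|\le C_z4^{-n}$ for $z\in\cball\setminus E$, with $C_z$ independent of $n$.

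The function $f=\sum_nG_n$ belongs to $\cH$. For $\zeta\in E$ and every $N$, we have $\liminf_{\rho\nearrow1}\Re f(\rho\zeta)\ge\sum_{n=1}^N\Re G_n(\zeta)\ge N$. This proves (ii).

By Lemma~\ref{lem:exp}, the functions $1-e^{-nG_n}$ form a bounded sequence in $A(\cH)$. They converge pointwise on $\cball$ to the indicator function of $E$. Thus $\nu(E)=0$ for every Henkin measure $\nu$. Since (iv) passes to compact subsets of $E$, regularity gives $|\nu|(E)=0$, which proves (i).
\end{proof}

The two sections differ in how they find a large potential. An unboundedness set requires blow-up at every point of $E$, which is why a minimization appears above. Theorem~\ref{thm:main} requires blow-up only almost everywhere with respect to one given measure. By \eqref{eq:size}, the potential of that measure already provides it.

\end{document}
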